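\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ssigma}{\vec{\sigma}}

\numberwithin{equation}{section}

\begin{document}
\title{Stochastic stability of short-range spin glasses\\ from Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of a theorem of Arguin and Damron: the Random Overlap Structure (ROSt) of a periodic metastate of the Edwards-Anderson (EA) model is stochastically stable at every temperature, for every continuous coupling distribution supported on the whole line. The known argument exchanges two limits by means of a uniform approximation of normalized Gibbs averages. Here the limits are never exchanged and the approximation is not needed. Jensen's inequality shows that the law of the perturbed ROSt dominates the law of the original one, and since both have mass one, they are equal. The continuity of the Gaussian cavity mapping is obtained as a by-product.
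\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic stability of the Edwards-Anderson model on $\Z^d$. We begin with the model. To each nearest-neighbor edge $e=\{x,y\}$ attach a coupling $J_e$, and write $\sigma_e=\sigma_x\sigma_y$. The couplings $J=(J_e)$ are independent with a common law $\nu$. Given a box $\Lambda$, extend each $\sigma\in\{-1,+1\}^\Lambda$ periodically to $\Z^d$. The Hamiltonian with periodic boundary conditions and its Gibbs measure at inverse temperature $\beta>0$ are
\begin{equation}
\label{eqn: gibbs}
H_{\Lambda,J}(\sigma)=-\sum_e J_e\sigma_e\ ,\qquad
G_{\Lambda,J}(\sigma)=\frac{e^{-\beta H_{\Lambda,J}(\sigma)}}{\sum_{\sigma'}e^{-\beta H_{\Lambda,J}(\sigma')}}\ .
\end{equation}
The first sum runs over the edges $\{x,x+u\}$ with $x\in\Lambda$ and $u$ one of the $d$ standard basis vectors.

Stochastic stability, introduced by Aizenman and Contucci \cite{AC}, says that the joint law of the overlaps of replicas is unchanged when the Gibbs measure is reweighted by the exponential of an independent Gaussian field whose covariance is the overlap. For Gaussian couplings, versions of it hold on average over the temperature \cite{CG} and wherever the free energy is differentiable \cite{ACh}. Arguin and Damron \cite[Theorem 4.3]{AD} proved it for the metastate of the EA model at every $\beta$, and for every continuous $\nu$ with support $\R$. This is the theorem we reprove. For short-range models with interactions of all orders, Read \cite{Read} has since obtained a stronger invariance, that of the metastate itself. His proof uses a result of \cite{NRS} whose hypotheses exclude the nearest-neighbor model.

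The argument of \cite{AD} starts from a brief observation, called local stability: shifting the couplings in a finite window $W$ does not affect the law of the overlaps. One then takes a small Gaussian shift and lets $W$ grow. The work lies in this limit, because the reweighted measure has a random normalization $Z$, and the Gaussian fields converge only in law. In \cite[Section 6]{AD}, the numerator and the denominator of the Gibbs average are replaced by empirical means over many replicas. The error in the ratio is bounded uniformly in $W$, and again for the limiting ROSt, by estimates from \cite{ACh}, so that two limits can be exchanged. The other standard treatment of such limits truncates the field and approximates by polynomials in $Z$; see \cite[Section 1.3]{Panchenko}. Both methods need an error bound that is uniform along the sequence.

Our observation is that the error has a sign, so its size is irrelevant. If $Z_N$ is the mean weight of $N$ fresh replicas, then Jensen's inequality gives
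$$
Z^{-s}\leq \E\big[Z_N^{-s}\big]\ ,
$$
where the expectation is over these replicas. We may therefore let $W\to\Z^d$ at fixed $N$, and afterwards let $N\to\infty$. This proves one inequality between the original and the perturbed average of every test function $0\leq F\leq 1$. The opposite inequality is the same statement for $1-F$.

Local stability, the Gaussian shift, and the use of extra replicas and auxiliary Gaussian variables all come from \cite{AD,ACh}. One-sided bounds obtained by applying Jensen's inequality to an unbiased estimate of a normalizing constant are familiar in importance sampling, see e.g.\ \cite{BGS}. What appears to be new is their use, together with conservation of mass, to dispense with the uniform estimates.

Section~\ref{sec: df} contains the definitions and Section~\ref{sec: prelim} two standard facts about metastates. The theorem is stated in Section~\ref{sec: results} and proved in Section~\ref{sec: proof}. Everything we use from \cite{AD,ACh} is proved here. The appendix, which is not needed for the theorem, extends it to all $\nu$ whose support has a limit point.

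\section{Definitions}
\label{sec: df}

\subsection{Metastates}

Let $\M$ be the compact space of probability measures on $\{-1,+1\}^{\Z^d}$, with the weak topology. By periodic extension, $G_{\Lambda,J}$ is an element of $\M$. By tightness, there are boxes $\Lambda_k$ increasing to $\Z^d$ along which
\begin{equation}
\label{eqn: meta}
(J,G_{\Lambda_k,J})\to (J,\Gamma)\quad\text{in law.}
\end{equation}
We fix any such limit. The conditional law $\kappa_J$ of $\Gamma$ given $J$ is a {\it metastate} \cite{AW}. The {\it replicas} $\sigma^1,\sigma^2,\dots$ are i.i.d.\ with law $\Gamma$, conditionally on $(J,\Gamma)$. In \cite{AD} the metastate is defined by convergence of the joint law of the couplings and the replicas. That is equivalent to \eqref{eqn: meta}, since products $\Gamma(f_1)\cdots\Gamma(f_m)$ with local functions $f_i$ span a dense subspace of $C(\M)$. The symbol $\E$ always denotes the expectation over all random variables present.

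Throughout, $W$ is a cube $\{-n,\dots,n\}^d$ with $n\geq1$, $W^*$ is the set of edges with both ends in $W$, and $J_W=(J_e)_{e\in W^*}$. For $h\in\R^{W^*}$, define
$$
U_h(\sigma)=\sum_{e\in W^*}h_e\sigma_e\ ,\qquad
\Gamma^h(d\sigma)=\frac{e^{U_h(\sigma)}\,\Gamma(d\sigma)}{\Gamma(e^{U_h})}\ .
$$
The map $(h,\Gamma)\mapsto\Gamma^h$ is continuous, and $(\Gamma^h)^{h'}=\Gamma^{h+h'}$.

\subsection{Random Overlap Structures}

A {\it Random Overlap Structure} (ROSt) is a random positive semi-definite $\N\times\N$ matrix $Q=(q_{ij})$ with unit diagonal, whose law is invariant under finite permutations of the indices. Let $\B$ be the unit ball of a separable Hilbert space. A random probability measure $\mu$ on $\B$ is a {\it sampling measure} of $Q$ if $(q_{ij})_{i\neq j}$ has the law of $(v^i\cdot v^j)_{i\neq j}$, where the $v^i$ are i.i.d.\ with law $\mu$ given $\mu$. Every ROSt has a sampling measure, by the Dovbysh-Sudakov theorem \cite{DS}. This fact only serves to give content to Definition~\ref{df: SS} below.

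The edge overlaps of two spin configurations are
$$
R^W(\sigma,\sigma')=\frac{1}{|W^*|}\sum_{e\in W^*}\sigma_e\sigma'_e\ ,\qquad
R(\sigma,\sigma')=\limsup_{W\to\Z^d}R^W(\sigma,\sigma')\ .
$$
Put $Q^W=(R^W(\sigma^i,\sigma^j))_{i,j}$ and $Q=(R(\sigma^i,\sigma^j))_{i,j}$. We will see that the upper limits in $Q$ are almost surely limits, so $Q$ is a ROSt. The {\it ROSt of the EA model}, $Q_J$, is the one whose law is the conditional law of $Q$ given $J$.

A {\it continuous function on $s$ replicas} is a continuous function $F$ of $(q_{ij})_{1\leq i<j\leq s}\in[-1,1]^{s(s-1)/2}$. We write $F(Q)$, $F(\ssigma)$ or $F(\vec v)$ when its arguments are $q_{ij}$, $R(\sigma^i,\sigma^j)$ or $v^i\cdot v^j$, respectively. We also set
$$
\Psi_F(\Gamma)=\Gamma^{\times s}\big(F(\ssigma)\big)\ ,\qquad\text{so that}\qquad \E\,\Psi_F(\Gamma)=\E F(Q)\ .
$$

\section{Preliminary results}
\label{sec: prelim}

We need two properties of the metastate. They are forms of its translation and coupling covariance \cite{AW}.

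\begin{lem}
\label{lem: meta}
The law of $(J,\Gamma)$ is invariant under translations of $\Z^d$. For every $W$, the measure $\Gamma_W:=\Gamma^{-\beta J_W}$ is independent of $J_W$.
\end{lem}
\begin{proof}
Translating $G_{\Lambda,J}$ amounts to rotating the couplings around the torus $\Lambda$. This rotation preserves their law, and on any fixed finite set of edges it agrees with the translation once $\Lambda$ is large. The first claim follows from \eqref{eqn: meta}. If $\Lambda\supset W$, then $(G_{\Lambda,J})^{-\beta J_W}$ is the Gibbs measure with the couplings in $W^*$ set to zero, so it is independent of $J_W$. The second claim follows because independence is preserved by convergence in law.
\end{proof}

The next lemma records the consequences of translation invariance found in \cite{NS} and \cite[Section 3]{AD}.

\begin{lem}
\label{lem: ergodic}
Almost surely, $Q^W\to Q$ entrywise as $W\to\Z^d$. For each continuous function $F$ on $s$ replicas,
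\begin{equation}
\label{eqn: const}
\E[\Psi_F(\Gamma)\mid J]=\E F(Q)\quad\text{a.s.}
\end{equation}
In particular, $Q_J$ has the law of $Q$ for almost every $J$.
\end{lem}
\begin{proof}
The ergodic theorem states that the averages of a bounded stationary field on $\Z^d$ over the cubes $W$ converge almost surely \cite[Appendix 14.A]{Georgii}. Apply it to $\sigma^i_e\sigma^j_e$ in each of the $d$ edge directions to get the first claim.

A fixed translation changes only $o(|W^*|)$ of the edges of $W^*$. Hence $R$ and $\Psi_F$ are translation invariant. By Lemma~\ref{lem: meta}, the left side of \eqref{eqn: const} is then an a.s.\ invariant function of $J$, and it is constant because a product measure is ergodic. The last claim follows by using a countable dense set of $F$'s for each $s$.
\end{proof}

\section{Main Results}
\label{sec: results}

\subsection{Stability of the EA model}

We start with local stability \cite[Theorem 4.1]{AD}, in the averaged form that we need. In \cite{AD} the identity is derived for almost every shift of the couplings. The continuity argument below gives it for every shift, so that a Gaussian shift is allowed even when $\nu$ is singular.

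\begin{thm}[Local Stability]
\label{thm: ls}
Suppose that the support of $\nu$ is $\R$. For every $W$, every $h\in\R^{W^*}$ and every continuous function $F$ on $s$ replicas,
$$
\E\,\Psi_F(\Gamma^h)=\E F(Q)\ .
$$
\end{thm}
\begin{proof}
For $a\in\R^{W^*}$, let
\begin{equation}
\label{eqn: psi}
\psi(a)=\E\,\Psi_F\big((\Gamma_W)^a\big)
=\E\left[\frac{\Gamma_W^{\times s}\big(F(\ssigma)\,e^{U_a(\sigma^1)+\dots+U_a(\sigma^s)}\big)}{\Gamma_W(e^{U_a})^s}\right]\ .
\end{equation}
This function is continuous, by bounded convergence. Since $\Gamma^h=(\Gamma_W)^{\beta J_W+h}$ and $\Gamma_W$ is independent of $J_W$,
$$
\E[\Psi_F(\Gamma^h)\mid J_W]=\psi(\beta J_W+h)\ .
$$
For $h=0$, comparison with \eqref{eqn: const} gives $\psi(\beta J_W)=\E F(Q)$ almost surely. The law of $\beta J_W$ has full support, so $\psi$ equals $\E F(Q)$ everywhere.
\end{proof}

To define stochastic stability, let $(b_k)$ be an orthonormal basis of the Hilbert space, and let $(l_k)$ be i.i.d.\ standard Gaussian variables independent of the sampling measure $\mu$. Put $l(v)=\sum_k l_k\,(v\cdot b_k)$, with the value $0$ where the series diverges. This is a jointly measurable centered Gaussian field with covariance $v\cdot v'$. For $\lambda>0$, set
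\begin{equation}
\label{eqn: cavity}
D(v)=e^{\lambda l(v)-\frac{\lambda^2}{2}\|v\|^2}\ ,\qquad
\mu_\lambda(dv)=\frac{D(v)\,\mu(dv)}{\mu(D)}\ .
\end{equation}
Since $D>0$ and $\E\,\mu(D)=1$, we have $0<\mu(D)<\infty$ almost surely.

\begin{df}
\label{df: SS}
A ROSt $Q$ is stochastically stable if, for every sampling measure $\mu$ of $Q$, every $\lambda>0$, every $s$ and every continuous function $F$ on $s$ replicas,
$$
\E\,\mu_\lambda^{\times s}\big(F(\vec v)\big)=\E F(Q)\ .
$$
\end{df}

\begin{thm}
\label{thm: main}
Let $d\geq1$ and $\beta>0$, and suppose that the support of $\nu$ is $\R$. For any metastate $\kappa_J$ with periodic boundary conditions, the ROSt $Q_J$ of the EA model is stochastically stable for almost every $J$.
\end{thm}

This contains Theorem 4.3 of \cite{AD}, where $\nu$ is also assumed to be continuous and symmetric. The proof is in Section~\ref{sec: proof}.

\subsection{The cavity mapping}

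The passage from $\mu$ to $\mu_\lambda$ is called the cavity mapping. The estimates invoked in \cite{AD} are those by which Arguin and Chatterjee prove its continuity \cite[Theorem 1.4]{ACh}. For the mapping \eqref{eqn: cavity}, continuity is instead a consequence of our argument.

\begin{cor}
\label{cor: cavity}
Let $Q$ be any ROSt, with sampling measure $\mu$. For $\lambda>0$ and $F$ a continuous function on $s$ replicas, $\E\,\mu_\lambda^{\times s}(F(\vec v))$ depends only on the law of $Q$, and is continuous under weak convergence of that law.
\end{cor}

\section{Proof of Theorem \ref{thm: main}}
\label{sec: proof}

By Lemma~\ref{lem: ergodic}, it is enough to show that $Q$ is stochastically stable. Fix a sampling measure $\mu$ and $\lambda>0$. We prove that
\begin{equation}
\label{eqn: goal}
\E F(Q)\leq \E\,\mu_\lambda^{\times s}\big(F(\vec v)\big)
\end{equation}
for every continuous function $F$ on $s$ replicas with $0\leq F\leq1$. Applied to $1-F$, this gives the reverse inequality. An affine change of $F$ then gives the theorem.

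For $x\in\R^{s+N}$, define
$$
Z_N(x)=\frac1N\sum_{j=s+1}^{s+N}e^{\lambda x_j}\ ,\qquad
Y_N(x)=\frac{e^{\lambda(x_1+\dots+x_s)}}{Z_N(x)^s}\ .
$$
For a covariance matrix $C$ with unit diagonal, let $\phi_N(C)=\E\,Y_N(X)$, where $X$ is centered Gaussian with covariance $(C_{ij})_{i,j\leq s+N}$. By convexity of $t\mapsto t^{-2s}$,
\begin{equation}
\label{eqn: L2}
\E\,Y_N(X)^2\leq\frac1N\sum_{j=s+1}^{s+N}\E\,e^{2\lambda(X_1+\dots+X_s-sX_j)}\leq e^{8\lambda^2s^2}\ ,
\end{equation}
because $X_1+\dots+X_s-sX_j$ has variance at most $4s^2$. The law of $X$ is weakly continuous in $C$, and \eqref{eqn: L2} gives uniform integrability, so $\phi_N$ is bounded and continuous. Inequality \eqref{eqn: goal} follows from the chain
\begin{equation}
\label{eqn: chain}
\E F(Q)\ \leq\ \E\big[F(Q)\phi_N(Q^W)\big]
\ \xrightarrow[W\to\Z^d]{}\ \E\big[F(Q)\phi_N(Q)\big]
\ \xrightarrow[N\to\infty]{}\ \E\,\mu_\lambda^{\times s}\big(F(\vec v)\big)\ .
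\end{equation}
The first limit holds by Lemma~\ref{lem: ergodic} and bounded convergence. It remains to check the two ends.

\medskip
\noindent{\bf The inequality.}
Let $g=(g_e)_{e\in W^*}$ be i.i.d.\ standard Gaussian variables, independent of $\Gamma$ and the replicas. Put
$$
h=\frac{\lambda g}{\sqrt{|W^*|}}\ ,\qquad X_i=\frac{1}{\sqrt{|W^*|}}\sum_{e\in W^*}g_e\sigma^i_e\ ,
$$
so that $U_h(\sigma^i)=\lambda X_i$. Given $\Gamma$, $g$ and $\sigma^1,\dots,\sigma^s$, the variable $Z_N(X)$ has mean $\Gamma(e^{U_h})$. Apply Theorem~\ref{thm: ls} for each value of $g$, and then the conditional Jensen inequality to $t\mapsto t^{-s}$. Since $F\geq0$, we get
$$
\E F(Q)=\E\left[F(Q)\,\frac{e^{\lambda(X_1+\dots+X_s)}}{\Gamma(e^{U_h})^s}\right]
\leq\E\big[F(Q)\,Y_N(X)\big]\ .
$$
Given the replicas, $X$ is centered Gaussian with covariance $Q^W$. The right side is therefore $\E[F(Q)\phi_N(Q^W)]$.

\medskip
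\noindent{\bf The limit $N\to\infty$.}
Given $(\mu,l)$, let the pairs $(v^i,z_i)$ be i.i.d., with $v^i$ of law $\mu$ and $z_i$ an independent standard Gaussian variable. This time, put
$$
X_i=l(v^i)+z_i\sqrt{1-\|v^i\|^2}\ .
$$
Given the $v^i$, the sequence $X$ is centered Gaussian with unit variances and covariances $v^i\cdot v^j$ for $i\neq j$. As $\mu$ is a sampling measure of $Q$,
\begin{equation}
\label{eqn: rep}
\E\big[F(Q)\phi_N(Q)\big]=\E\big[F(\vec v)\,Y_N(X)\big]\ .
\end{equation}
Integrating $e^{\lambda X_i}$ over $z_i$ gives $e^{\lambda^2/2}D(v^i)$. Thus, given $(\mu,l)$, the $e^{\lambda X_i}$ are i.i.d.\ with mean $e^{\lambda^2/2}\mu(D)$, and $Z_N(X)$ converges to this mean almost surely. By \eqref{eqn: L2}, the variables $Y_N(X)$ are uniformly integrable. Hence \eqref{eqn: rep} converges to
$$
\E\left[F(\vec v)\prod_{i=1}^s\frac{e^{\lambda X_i}}{e^{\lambda^2/2}\mu(D)}\right]
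=\E\left[F(\vec v)\prod_{i=1}^s\frac{D(v^i)}{\mu(D)}\right]
=\E\,\mu_\lambda^{\times s}\big(F(\vec v)\big)\ .
$$
This establishes \eqref{eqn: chain} and proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor: cavity}]
We may assume $0\leq F\leq1$. The computation of the limit $N\to\infty$ is valid for any ROSt. By Jensen's inequality given $\mu$, $l$ and $(v^i,z_i)_{i\leq s}$, the quantity \eqref{eqn: rep} is at least its limit. Therefore
$$
\E\,\mu_\lambda^{\times s}\big(F(\vec v)\big)=\inf_N\ \E\big[F(Q)\phi_N(Q)\big]\ .
$$
The right side is an infimum of continuous functions of the law of $Q$, so it is upper semicontinuous. The same statement for $1-F$ gives lower semicontinuity.
\end{proof}

\appendix
\section{Other coupling distributions}

The hypothesis on $\nu$ was used only in the last sentence of the proof of Theorem~\ref{thm: ls}. It is remarked in \cite{AD} that continuous laws with bounded support can also be treated, and laws whose support has no isolated points are considered in \cite{NRS}. One limit point is enough.

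\begin{prop}
Theorems \ref{thm: ls} and \ref{thm: main} hold whenever the support $S$ of $\nu$ has a limit point in $\R$.
\end{prop}
\begin{proof}
The proof of Theorem~\ref{thm: ls} shows that $\psi=\E F(Q)$ on $(\beta S)^{W^*}$. In \eqref{eqn: psi}, let one coordinate of $a$ be complex, with imaginary part in $(-\pi/4,\pi/4)$, and keep the others real. Then $\operatorname{Re}e^{U_a}\geq2^{-1/2}|e^{U_a}|$. The ratio in \eqref{eqn: psi} is thus holomorphic in that coordinate and bounded by $2^{s/2}\sup|F|$, so $\psi$ is holomorphic in it as well. The identity theorem, applied to one coordinate at a time, gives $\psi=\E F(Q)$ on all of $\R^{W^*}$. The rest of the argument is unchanged.
\end{proof}

This includes every atomless $\nu$. It does not include couplings with finitely many values, such as those of the $\pm J$ model.

\end{document}
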